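\documentclass[aps,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\TeV}{~\mathrm{TeV}}

\begin{document}

\title{Probing vector leptoquark chirality with two top quarks and no production model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A leptoquark ($LQ$) decaying to $t\nu$ passes the chirality of its coupling to the top quark. Vector $LQ$ pairs are spin-correlated, however, so after cuts the mean top polarization can depend at order one on how they were produced. We remove this dependence by comparing the energy-weighted rates for two left-handed and two right-handed tops. Both rates can be measured with the $b$ energy ratios alone. For any parity-conserving production and any mirror-symmetric cuts, their ratio gives a lower bound on the magnitude of the chiral asymmetry, valid to all orders in QCD. At leading order in the decay it determines the asymmetry itself, with relative error at most $2m_t^2/(\epsilon M^2)$, where $M$ is the $LQ$ mass and $\epsilon$ a weighted acceptance. We also bound $\epsilon$ without a production model. For $M=1.5$~TeV, top energies above 250~GeV and missing transverse energy above 150~GeV, the error is below $4.2\%$ for every momentum distribution and every spin state of the pair.
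\end{abstract}

\maketitle

\section{Introduction}

Leptoquarks turn quarks into leptons and appear in unified and composite models \cite{Dorsner}. Those coupled to the third generation have been studied intensively as explanations of anomalies in $B$ decays. Several multiplets give the same collider signature, $t\bar t+\slashed{E}_T$, and differ in the chirality of their couplings. After a discovery this chirality would have to be measured.

The top quark makes this possible, because its decay products record its spin \cite{Shelton,PW,Berger,PS}. Roy \cite{Roy} applied the ratio $E_b/E_t$ to the left-handed vector $LQ$ $U_3$, and showed by simulation that its shape differs from that of the unpolarized $t\bar t$ background. Later studies separate left- from right-handed \emph{scalar} $LQ$s with simulated templates \cite{Ghosh,Ghosh2}. Other work uses simulation to separate vector from scalar $LQ$s \cite{Vignaroli,Arganda}. The closest analytic result is that of Arunprasath, Godbole and Singh \cite{AGS}. They obtain the laboratory top polarization for an unpolarized parent, given its velocity distribution.

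A vector $LQ$ is harder. Its production depends on unknown couplings to gluons. It is in general polarized, and its spin is correlated with that of its partner. We give a measurement of its chirality that needs none of this information, allows a missing energy cut, and has a proven error bound. We know of no earlier result of this kind.

The method borrows two ideas. Square roots of ratios of rates are the classical way to cancel acceptances in polarimetry \cite{OK}, and $\tau^+\tau^-$ spin correlations have been used to measure the neutrino helicity \cite{CLEO}. Energy observables insensitive to the parent's boost were developed for mass measurements \cite{AFK,KSSY}. What we add is the two-top estimator and the inequalities that control it for arbitrary spin states.

Section~\ref{sec:model} states the model. Section~\ref{sec:top} shows why the mean polarization is insufficient and defines the estimator. Section~\ref{sec:analysis} treats the decay and the cuts, Section~\ref{sec:results} proves the results, and Section~\ref{sec:concl} concludes. No simulation is used.

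\section{The Leptoquark Model}\label{sec:model}

\subsection{Vector leptoquark with two chiral couplings}

We consider a vector $V$ of charge $2/3$ and mass $M$, with
\begin{equation}
\mathcal L=V_\mu\,\bar t\gamma^\mu(g_LP_L+g_RP_R)\nu+\mathrm{h.c.}
\end{equation}
Here $\nu$ is a massless Dirac field, so the two terms produce different neutrino states and do not interfere. The triplet $U_3$ has $g_R=0$. The singlet $U_1$ can have both couplings if there is a light right-handed neutrino \cite{Dorsner}. The quantity to be measured is the chiral asymmetry
\begin{equation}
\chi=f_L-f_R,\qquad f_{L,R}=\frac{|g_{L,R}|^2}{|g_L|^2+|g_R|^2},
\end{equation}
so that $\chi=1$ for $U_3$. We write $m$ for the top mass and $r=m^2/M^2$, and assume $r\le1/4$. In the $LQ$ rest frame the top has $E^*=M(1+r)/2$ and $p^*=M(1-r)/2$. For numbers we take $m=173.3\GeV$.

\subsection{Pair production}

The process is $pp\to V\bar V+\text{jets}\to t\bar\nu\,\bar t\nu+\text{jets}$, with hadronic top decays. We assume only that production is \emph{mirror symmetric}, meaning invariant under reflection in a plane containing the beam. This holds to all orders in QCD, for any parton densities and any parity-even gluon couplings of $V$. In particular the chromomagnetic moment is arbitrary.

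In the narrow-width approximation, production is described by a positive $9\times9$ spin matrix $\mathcal R$. It depends on the momenta of the $LQ$s and the jets, and it may describe an entangled state.

\section{Chirality of the top pair as a discriminator}\label{sec:top}

\subsection{The $b$ energy ratio}

Let a top have laboratory energy $E$, momentum $\vec p$ and helicity operator $h$, with eigenvalues $\pm1$. Define the positive spin operators
\begin{equation}
\cE_L=\tfrac12(E-|\vec p|h),\qquad \cE_R=\tfrac12(E+|\vec p|h).
\end{equation}
For the antitop, $h$ is replaced by $-h$.

Set $\xi=m_W^2/m^2$ and neglect $m_b$. The $b$ energy is $E_b=\frac12(1-\xi)(E+|\vec p|\cos\theta_b)$, where $\theta_b$ is the helicity angle in the top frame. At leading order $\langle\cos\theta_b\rangle=-\kappa\langle h\rangle/3$, with $\kappa=(1-2\xi)/(1+2\xi)\simeq0.40$ \cite{Shelton}. Therefore, with
\begin{equation}\label{eq:x}
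x=\frac3\kappa\left(\frac{2}{1-\xi}\,\frac{E_b}{E}-1\right),
\end{equation}
the quantities $E(1+x)/2$ and $E(1-x)/2$ are unbiased estimators of $\cE_L$ and $\cE_R$. The same formula holds for the antitop.

Any other linear spin analyzer can replace Eq.~\eqref{eq:x}. Tweedie's optimal hadronic direction has $\kappa\simeq0.64$ \cite{Tweedie}, and flavor tagging raises this further \cite{Dong}.

\subsection{Why the mean polarization is not enough}

Take $r\to0$, give all $LQ$s the same energy $E_V>M$, and require both top energies to exceed $E_V/2$. This selects decays into the forward hemisphere.

For a left-handed coupling, a $V$ of helicity $\mp1$ has the decay distribution $(1\pm\cos\theta)^2$. It passes the cut with probability $7/8$ or $1/8$, respectively. The two probabilities are exchanged for $\bar V$, and exchanged again for a right-handed coupling.

Compare two mirror-symmetric ensembles. In ensemble A the $V\bar V$ helicities are $(+1,-1)$ or $(-1,+1)$, with equal probability. In ensemble B they are $(+1,+1)$ or $(-1,-1)$. In A, pairs of decays with equal chirality have acceptance $25/64$, and pairs with opposite chirality have $7/64$. In B these values are exchanged. The selected tops then have
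\begin{equation}\label{eq:example}
\langle x\rangle_A=\frac{25\chi}{16+9\chi^2},\qquad
\langle x\rangle_B=\frac{7\chi}{16-9\chi^2}.
\end{equation}
A measured value $\langle x\rangle=0.5$ means $\chi=0.34$ in A and $\chi=0.77$ in B.

The ensembles have identical momentum distributions and identical one-particle polarizations. No correction based on those can distinguish them. They are illustrations and not QCD predictions, but they show that the mean of $E_b/E_t$ is not a model-independent measure of $\chi$.

\subsection{The two-top estimator}

Parity gives two left-handed decays the same acceptance as two right-handed decays. We therefore compare only these configurations. For a selection weight $W$, define
\begin{equation}\label{eq:N}
N_{LL}=\sum_{\rm events}W E_1E_2\frac{(1+x_1)(1+x_2)}4,\qquad
N_{RR}=\sum_{\rm events}W E_1E_2\frac{(1-x_1)(1-x_2)}4,
\end{equation}
and
\begin{equation}\label{eq:chihat}
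\hat\chi=\frac{\sqrt{N_{LL}}-\sqrt{N_{RR}}}{\sqrt{N_{LL}}+\sqrt{N_{RR}}}.
\end{equation}
One need not know which jet is the top and which the antitop.

The tops decay independently once their spin state is given. The expectation values of Eq.~\eqref{eq:N} are thus the rates weighted by $\cE_L\otimes\cE_L$ and $\cE_R\otimes\cE_R$. Until the sensitivity analysis, $N_{LL}$ and $N_{RR}$ denote these expectation values.

\section{Decay Analysis}\label{sec:analysis}

\subsection{Decay of a polarized leptoquark}

Fix the $LQ$ energy $E_V$ and velocity $\beta$, and let $\vec n$ be the top direction in the $LQ$ frame. For a coupling $A\in\{L,R\}$, the decay probability per $d\Omega/4\pi$ is a positive $3\times3$ matrix $D^A_0(\vec n)$ acting on the $LQ$ spin. Weighting the decay by $\cE_C$, with $C\in\{L,R\}$, gives a positive matrix $D^A_C(\vec n)$. A bar denotes the average over $\vec n$, so $\bar D^A_0=1$.

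Let $\Lambda$ be $\beta$ times the $LQ$ helicity operator, with the opposite sign for $\bar V$. Its eigenvalues lie in $[-1,1]$. Appendix~\ref{app:decay} shows that at leading order
\begin{equation}\label{eq:Dbar}
\bar D^L_L=\frac{E_V}{2(2+r)}\big[2+r^2-(1+2r)\Lambda\big],\qquad
\bar D^L_R=\frac{E_V}{2(2+r)}\,3r(1+\Lambda).
\end{equation}
The matrices $\bar D^R_R$ and $\bar D^R_L$ follow by reflection, which sends $\Lambda\to-\Lambda$. The appendix also proves the matrix inequality
\begin{equation}\label{eq:four}
D^A_C(\vec n)\le4\bar D^A_C\qquad\text{for all }\vec n,\ A\text{ and }C\in\{0,L,R\}.
\end{equation}

The difference $2r\bar D^L_L-\bar D^R_L$ is a positive multiple of $1+2r^2+(1-4r)\Lambda$. This expression equals $2(1-r)^2$ at $\Lambda=1$ and $4r+2r^2$ at $\Lambda=-1$. Hence
\begin{equation}\label{eq:flip}
\bar D^R_L\le2r\,\bar D^L_L .
\end{equation}
For every boost and spin state, a right-handed coupling gives at most $2r$ times as much left-handed top energy as a left-handed coupling does.

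\subsection{Cuts allowed}

The weight $W$ may be any mirror-symmetric function, with $0\le W\le1$, of the top momenta, the missing momentum and the other jets. This includes cuts on energies, $p_T$, rapidities, $\slashed{E}_T$, $M_{T2}$ and $|\Delta\phi|$. We define its weighted acceptance as
\begin{equation}\label{eq:eps}
\epsilon=\frac{N_{LL}\text{ with the weight }W}{N_{LL}\text{ with }W=1}\qquad\text{at }g_R=0 .
\end{equation}

Losses that depend on the top decay configuration $\Omega_t$ are corrected separately. A top with spin vector $\vec s$ decays with distribution $(1+\vec s\cdot\vec q(\Omega_t))\,d\mu$. Put $b=(1,\vec q)^T$ and $G=\int d\mu\,e\,bb^T$, where $e(\Omega_t)$ is the known efficiency. If $G$ is invertible, then
\begin{equation}
\int d\mu\;e\,(1+\vec s\cdot\vec q)\,G^{-1}b=(1,\vec s)^T .
\end{equation}
The components of $G^{-1}b$ thus give unbiased replacements for $1$ and $x$. If the efficiency does not factorize between the tops, one uses the 16 products of components of $b$. Such losses cost statistics but do not enter $\epsilon$.

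\section{Results}\label{sec:results}

\subsection{Chirality from the two tops}

\noindent\textbf{Result 1.} \emph{Let production and $W$ be mirror symmetric, and let $N_{LL}+N_{RR}>0$.}

\emph{(a) To all orders in QCD, and at lowest order in $g_{L,R}$,}
\begin{equation}\label{eq:a}
|\hat\chi|\le|\chi| .
\end{equation}

\emph{(b) In the narrow-width approximation with leading-order decays, suppose that $\delta\equiv2r/\epsilon<1$. Then for $\chi\ne0$,}
\begin{equation}\label{eq:b}
\frac{1-\delta}{1+\delta}\le\frac{\hat\chi}{\chi}\le1 .
\end{equation}
\emph{Thus $(1+\delta)\hat\chi$ equals $\chi$ with relative error at most $\delta$. Any lower bound on $\epsilon$ may be used in place of $\epsilon$.}

\medskip
\noindent\emph{Proof of (a).} Each final neutrino is attached to one $LQ$ vertex. The amplitude with neutrino chiralities $A,B$ is proportional to $g_Ag_B^*$, and different pairs $A,B$ are different final states. Up to a common factor, the $t\bar t$ spin matrix is therefore
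\[
\sum_{A,B}f_Af_B\,\sigma_{AB},\qquad \sigma_{AB}\ge0 .
\]
This form holds with any number of gluons, and includes nonresonant diagrams.

Let $\langle CC'\rangle_{AB}$ be the integral of $W\,\mathrm{Tr}[\sigma_{AB}\,\cE_C\otimes\cE_{C'}]$. Reflection leaves $W$ unchanged and exchanges $L$ with $R$ in all four labels. So the two rates depend on only three nonnegative numbers,
\begin{equation}
X=\langle LL\rangle_{LL},\qquad Y=\langle LL\rangle_{LR}+\langle LL\rangle_{RL},\qquad Z=\langle LL\rangle_{RR}.
\end{equation}
Exchanging $f_L$ and $f_R$ reverses both $\chi$ and $\hat\chi$, so we may take $\varrho=f_R/f_L\le1$. Then
\begin{equation}\label{eq:XYZ}
N_{LL}=f_L^2\,(X+\varrho Y+\varrho^2Z),\qquad N_{RR}=f_L^2\,(\varrho^2X+\varrho Y+Z).
\end{equation}
It follows that
\begin{align}
N_{RR}-\varrho^2N_{LL}&=f_L^2(1-\varrho^2)\big[\varrho Y+(1+\varrho^2)Z\big]\ge0,\\
N_{LL}-\varrho^2N_{RR}&=f_L^2(1-\varrho^2)\big[\varrho Y+(1+\varrho^2)X\big]\ge0 .
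\end{align}
Hence $\varrho\le\sqrt{N_{RR}/N_{LL}}\le1/\varrho$. Since $\chi=(1-\varrho)/(1+\varrho)$, this is Eq.~\eqref{eq:a}.

\medskip
\noindent\emph{Proof of (b).} With $d\Phi$ the production phase space, the rates now factorize:
\begin{equation}\label{eq:fact}
\langle CC'\rangle_{AB}=\int d\Phi\int\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi}\,W\,
\mathrm{Tr}\big[\mathcal R\;D^A_C(\vec n_1)\otimes D^B_{C'}(\vec n_2)\big].
\end{equation}
Let $X_0,Y_0,Z_0$ be the values at $W=1$, where each $D$ is replaced by $\bar D$. The integrand is nonnegative, so $Y\le Y_0$ and $Z\le Z_0$. By definition $X=\epsilon X_0$.

A matrix inequality is preserved by taking its tensor product with a positive matrix, and by taking the trace with $\mathcal R\ge0$. Applying Eq.~\eqref{eq:flip} to one leg or to both gives $Y_0\le4rX_0$ and $Z_0\le4r^2X_0$, whatever the entanglement. Therefore
\begin{equation}\label{eq:YZ}
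Y\le2\delta X,\qquad Z\le\epsilon\,\delta^2X\le\delta^2X .
\end{equation}
Put $\tau=(\varrho+\delta)/(1+\varrho\delta)\le1$. Equations~\eqref{eq:XYZ} and \eqref{eq:YZ} give
\begin{align}
\frac{\tau^2N_{LL}-N_{RR}}{f_L^2}
&=(\tau^2-\varrho^2)X-(1-\tau^2)\varrho Y-(1-\tau^2\varrho^2)Z\nonumber\\
&\ge X\big[\tau^2(1+\varrho\delta)^2-(\varrho+\delta)^2\big]=0 .
\end{align}
Thus $\hat\chi\ge(1-\tau)/(1+\tau)=\chi\,(1-\delta)/(1+\delta)$. Together with (a), this proves Eq.~\eqref{eq:b}. \hfill$\square$

\medskip
Part (a) uses neither the mass nor the spin of the $LQ$. It also survives an unsubtracted mirror-symmetric background, which adds the same amount to both rates. Part (b) holds for scalar $LQ$s too (Appendix~\ref{app:decay}), so one need not first decide between spin 0 and spin 1. For both ensembles in Eq.~\eqref{eq:example}, it gives $\hat\chi=\chi$ exactly.

The constant in (b) is nearly optimal for this estimator. Take ensemble A with $\beta\to1$ and no cuts. Equation~\eqref{eq:Dbar} gives $Y/X=3.6\,r+O(r^2)$ and $Z/X=O(r^2)$. For fixed $0<|\chi|<1$ this means $\hat\chi/\chi=1-3.6\,r+O(r^2)$, while the bound is $1-4r+O(r^2)$.

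\subsection{MET cut analysis}

Production still enters Result 1(b) through $\epsilon$. For cuts on the top energies and the missing transverse energy (MET), we can remove this dependence as well.

\medskip
\noindent\textbf{Result 2.} \emph{Require both top energies to exceed $E_0$, with $m\le E_0\le E^*$, and require $\slashed{E}_T>d\,p^*$, with $0\le d\le1$. For every production matrix $\mathcal R$,}
\begin{equation}\label{eq:eps0}
\epsilon\ge\epsilon_0\equiv1-4\,(2a_E+a_M),\qquad
a_E=\frac12\left(1-\frac{\sqrt{E^{*2}-E_0^2}}{p^*}\right),\qquad
a_M=\frac{2d}{\pi}\arcsin\sqrt d .
\end{equation}
\emph{Every other rate of the form \eqref{eq:fact}, with $C,C'\in\{0,L,R\}$, also retains at least the fraction $\epsilon_0$.}

\medskip
\noindent\emph{Proof.} Suppose that, at fixed $\Phi$ and $\vec n_2$, a cut rejects at most a fraction $a$ of the directions $\vec n_1$. By Eq.~\eqref{eq:four}, the integral of $D(\vec n_1)$ over the rejected directions is at most $4a\bar D$. Integrating over $\vec n_2$ and $\Phi$, the cut removes at most a fraction $4a$ of the rate. The same holds with the legs exchanged, and the total loss is at most the sum of the three separate losses. It remains to bound the solid angles.

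\emph{Energy cut.} Let $\theta$ be measured from the $LQ$ direction. The top fails the cut if
\[
-\cos\theta\ge\frac{\gamma E^*-E_0}{\gamma\beta p^*}.
\]
The Cauchy--Schwarz inequality gives $E_0+\gamma\beta\sqrt{E^{*2}-E_0^2}\le\gamma E^*$. The rejected fraction is therefore at most $a_E$.

\emph{MET cut.} At fixed $\vec n_2$, the event fails if the transverse momentum of the first neutrino lies in a given disc of radius $d\,p^*$. Reach the $LQ$ frame by a boost along the beam, followed by a transverse boost $\beta_T$ along $x$. Then
\[
\vec k_T=p^*\big(\gamma_T(\beta_T-n_x),\,-n_y\big).
\]
Since $\gamma_T\ge1$, the rejected points $(n_x,n_y)$ lie in a disc of radius $d$. Rotate the axes so that its center has $n_y=0$.

On the sphere $n_y$ is uniform in $[-1,1]$, so $|n_y|\le d$ has probability $d$. At fixed $n_y$ we have $n_x=\sqrt{1-n_y^2}\cos\alpha$, with $\alpha$ uniform. The disc confines $\cos\alpha$ to an interval of length
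\[
2\sqrt{\frac{d^2-n_y^2}{1-n_y^2}}\le2d .
\]
The density of $\cos\alpha$ increases with $|\cos\alpha|$, so such an interval is most probable when it ends at $\pm1$. Its probability is then $\arccos(1-2d)/\pi=(2/\pi)\arcsin\sqrt d$. The product of the two factors is $a_M$. \hfill$\square$

\medskip
Table~\ref{tab} evaluates these bounds for the energy and MET cuts of Ref.~\cite{Roy}. They do not depend on the collider energy, so they apply equally at the LHC and the FCC-hh. Further cuts, for example on rapidity, are covered by Result 1 but must be included in $\epsilon$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ & $2r$ & $a_E$ & $a_M$ & $\epsilon_0$ & Relative error on $\chi$\\ \hline
$1.5\TeV$ & 0.0267 & 0.0150 & 0.0603 & 0.638 & $<4.2\%$\\
$2.0\TeV$ & 0.0150 & 0.0083 & 0.0384 & 0.779 & $<2.0\%$\\
$3.0\TeV$ & 0.0067 & 0.0036 & 0.0206 & 0.888 & $<0.8\%$\\ \hline
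\end{tabular}
\caption{Worst-case production error of $(1+\delta)\hat\chi$, with $\delta=2r/\epsilon_0$, for $E_t>250\GeV$ and $\slashed{E}_T>150\GeV$. Decays are at leading order.}
\label{tab}
\end{table}

\subsection{Nearly pure couplings}

Near $|\chi|=1$, as for $U_3$, a second ratio is useful. Let $n_{L,R}=\sum WE(1\pm x)/2$, summed over both tops of all events.

\medskip
\noindent\textbf{Result 3.} \emph{Assume mirror-symmetric production, narrow width and leading-order decays. Without cuts,}
\begin{equation}\label{eq:single}
\frac{n_R}{n_L}=\frac{f_R+r'f_L}{f_L+r'f_R},\qquad r'=\frac{3r}{2+r^2},
\end{equation}
\emph{exactly. Equivalently,}
\begin{equation}\label{eq:means}
\frac{\langle E_b\rangle}{\langle E_t\rangle}=\frac{1-\xi}{2}\left[1+\frac{\kappa\chi}{3}\,\frac{(1-r)(2-r)}{(1+r)(2+r)}\right].
\end{equation}
\emph{With the cuts of Result 2 and $\epsilon_0>0$, the ratio $n_R/n_L$ differs from Eq.~\eqref{eq:single} by a factor between $\epsilon_0$ and $1/\epsilon_0$.}

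\medskip
\noindent\emph{Proof.} Mirror symmetry gives $\langle E_V\Lambda\rangle=0$ for each leg. By Eq.~\eqref{eq:Dbar}, $n_L$ and $n_R$ are then proportional to $(2+r^2)f_L+3rf_R$ and $(2+r^2)f_R+3rf_L$, with a common factor. This is Eq.~\eqref{eq:single}.

Since $(n_L-n_R)/(n_L+n_R)=\langle Ex\rangle/\langle E\rangle$, Eq.~\eqref{eq:x} gives Eq.~\eqref{eq:means}. With cuts, Result 2 shows that each of $n_L$ and $n_R$ retains a fraction between $\epsilon_0$ and 1. \hfill$\square$

\medskip
For an inclusive sample it is therefore enough to replace the mean of the ratio $E_b/E_t$ by the ratio of the means. With cuts the uncertainty multiplies $n_R/n_L$, so it is small when the coupling is almost purely left-handed. The right-handed case is symmetric.

\subsection{Sensitivity analysis}

For each trial value of $\chi$, the bounds above are inequalities linear in sums over events. Their statistical errors can be taken from the data.

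To indicate the size of these errors, take $r\to0$, uncorrelated decays, no background and full efficiency. Let $N$ be the effective number of events after weighting, and put $s^2=3/\kappa^2-\chi^2$. Appendix~\ref{app:stat} gives, for $|\chi|<1$ and large $N$,
\begin{equation}\label{eq:var}
\mathrm{Var}\,\hat\chi=\frac1N\left[\frac{s^2}{2}+\frac{\chi^2s^4}{(1-\chi^2)^2}\right].
\end{equation}
The first term is the variance of the ordinary mean polarization. The second is the price of model independence, and it vanishes at $\chi=0$.

Ref.~\cite{Roy} expects $2.2\times10^5$ events in $1~\mathrm{ab}^{-1}$ at the FCC-hh for $M=1.5\TeV$. As an illustration take $N=10^5$. At $\chi=1/2$ the statistical error is $0.04$ with the $b$ energy ratio and $0.016$ with $\kappa=0.64$. The latter is below the worst-case production error of $0.021$.

At $|\chi|=1$ the error of $\hat\chi$ falls only as $N^{-1/4}$, and Result 3 should be used. For $\chi=1$ and $\kappa=0.64$, the error of $n_R/n_L$ is $0.89/\sqrt N$. Suppose the measured ratio equals $r'=0.020$, with $N=10^5$. Then Result 3, with $\epsilon_0=0.638$, gives $f_R<0.02$ at 95\% confidence for any mirror-symmetric production.

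\subsection{Effects not included}

Electroweak corrections and lepton exchange in $b\bar b\to V\bar V$ violate parity and must be treated separately. So must backgrounds that are not mirror symmetric, such as $t\bar tZ$. The detector response and the analyzing power $\kappa$ are inputs, as in any polarization measurement.

Results 1(b), 2 and 3 use leading-order decays. Collinear gluon emission can flip the top helicity, with probability $(\alpha_sC_F/2\pi)(1-z)\,dz$, where $z$ is the energy fraction kept by the top \cite{FS}. The energy-weighted probability is $\alpha_sC_F/12\pi\simeq0.4\%$. We estimate that this changes little at $1.5\TeV$, but keeps the constant in Eq.~\eqref{eq:flip} from falling below about $1\%$ at high mass. This estimate is not a proof. Result 1(a) is unaffected.

\section{Conclusion}\label{sec:concl}

The $b$ energy ratio was known to distinguish left-handed tops from unpolarized ones in $LQ$ events. For a vector $LQ$, its mean after cuts does not fix the coupling, because the spin correlation of the pair also enters.

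The ratio of the two equal-chirality rates solves this problem. It bounds $|\chi|$ from below to all orders in QCD. With leading-order decays it determines $\chi$ to a relative accuracy $2m^2/(\epsilon M^2)$, for every mirror-symmetric production mechanism. For the benchmark mass and the energy and MET cuts of Ref.~\cite{Roy}, the error is below $4.2\%$. Parton densities, the chromomagnetic moment and the spin state of the pair need not be known.

\appendix

\section{Decay matrices}\label{app:decay}

Work in the $LQ$ frame, with $z$ along its laboratory direction of flight, and take $g_R=0$. Let $\vec n$ have angles $(\theta,\varphi)$, and set $u=\cos^2(\theta/2)$ and $v=1-u$. The spinor with spin along $\vec n$ is $\eta=(\sqrt u,\sqrt v\,e^{i\varphi})^T$. Put $\Pi_+=\eta\eta^\dagger$ and $\Pi_-=1-\Pi_+$.

For $LQ$ polarization $\vec e$, the top wave function is proportional to $(\slashed p+m)\slashed e\,P_Lv_\nu$. The neutrino moves along $-\vec n$, so in the Weyl basis $P_Lv_\nu\propto(\eta,0)$. Using $E^*-p^*\vec\sigma\cdot\vec n=M(\Pi_-+r\Pi_+)$, the two Weyl components are
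\begin{equation}
\psi_L=\sqrt{cM}\,(\Pi_-+r\Pi_+)\phi,\qquad
\psi_R=\sqrt{cMr}\,\phi,\qquad
\phi=(\vec\sigma\cdot\vec e)\,\eta,\qquad c=\frac3{2+r}.
\end{equation}
The decay density is
\[
\frac{\psi^\dagger\psi}{2E^*}=c\,\big(|\Pi_-\phi|^2+r|\Pi_+\phi|^2\big).
\]
As a form in $\vec e$ it has eigenvalues $2c$, $rc$ and $0$, and its average over $\vec n$ is the identity. Hence $D^L_0\le3$, which proves Eq.~\eqref{eq:four} for $C=0$.

The density weighted by $\cE_C$ is the laboratory time component of the four-vector $J_C^\mu=\frac12\bar\psi\gamma^\mu P_C\psi$. With $J^\pm=J^0\pm J^z$ in the $LQ$ frame,
\begin{equation}\label{eq:boost}
D^L_C=\frac\gamma2\big[(1+\beta)J_C^++(1-\beta)J_C^-\big].
\end{equation}
Here $J_L^+=|\psi_L^\downarrow|^2$ and $J_R^+=|\psi_R^\uparrow|^2$, so both are forms of rank one. The forms $J^-_C$ follow from $J^+_C$ by a rotation that reverses $z$.

For $LQ$ helicity $\lambda=+1,0,-1$, the matrix $\vec\sigma\cdot\vec e$ is $-\sqrt2\,\sigma_+$, $\sigma_z$ and $\sqrt2\,\sigma_-$, respectively. Write $\psi_L^\downarrow=\sqrt{cM}\,A_\lambda e^{i(\lambda+1)\varphi}$ and $\psi_R^\uparrow=\sqrt{cM}\,B_\lambda e^{i\lambda\varphi}$. Direct multiplication gives the following, where averages are over $u$ uniform in $[0,1]$:
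\begin{equation}
\begin{array}{c|c|c|c|c}
\lambda & A_\lambda & \overline{A_\lambda^2} & B_\lambda & \overline{B_\lambda^2}\\ \hline
+1 & \sqrt{2u}\,(1-r)v & (1-r)^2/6 & -\sqrt{2rv} & r\\
0 & -\sqrt v\,[(2-r)u+rv] & (2+r^2)/6 & \sqrt{ru} & r/2\\
-1 & \sqrt{2u}\,(u+rv) & (3+2r+r^2)/6 & 0 & 0
\end{array}
\end{equation}
Off-diagonal elements vanish on averaging over $\varphi$. The diagonal ones are
\[
\overline{A_\lambda^2}=\frac{2+r^2-(1+2r)\lambda}{6},\qquad
\overline{B_\lambda^2}=\frac{3r(1+\lambda)}{6}.
\]
For $J^-$ one replaces $\lambda$ by $-\lambda$. Equation~\eqref{eq:boost} then gives Eq.~\eqref{eq:Dbar}.

The coefficients in Eq.~\eqref{eq:boost} are positive, so it suffices to prove Eq.~\eqref{eq:four} for $J_C^+$. By the Cauchy--Schwarz inequality, $J_L^+\le K\bar J_L^+$ with $K=\sum_\lambda A_\lambda^2/\overline{A_\lambda^2}$. For $J_R^+$ the corresponding sum, over $\lambda=+1,0$, is $2v+2u=2$. For $J_L^+$,
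\begin{align}
K&\le12uv^2+3v\,[(2-r)u+rv]^2+4u\,(u+rv)^2\nonumber\\
&=4-v\,\big[(4r-3r^2)u^2-(12r-2r^2)uv+(4-3r^2)v^2\big],
\end{align}
where we used $u+v=1$. The last bracket is nonnegative if $r(6-r)^2\le(4-3r)(4-3r^2)$. For $r\le1/4$ the left side is at most 9 and the right side exceeds 12. Hence $K\le4$. The right-handed coupling follows by parity, and $\bar V$ by CP.

For a scalar $LQ$, $\phi$ is the spinor orthogonal to $\eta$, and $c=1$. Then $J_L^+=Mu$ and $J_R^+=Mrv$. Equation~\eqref{eq:flip} holds with $r$ in place of $2r$, and Eq.~\eqref{eq:four} holds with 2 in place of 4.

\section{Statistical error}\label{app:stat}

Equation~\eqref{eq:chihat} is equivalent to $\sum\omega F(\hat\chi)=0$ with $|\hat\chi|\le1$, where $\omega=WE_1E_2$ and
\begin{equation}
F(y)=\tfrac12(1+y^2)(x_1+x_2)-y\,(1+x_1x_2).
\end{equation}
In the reference case, $x_i=\chi+\Delta_i$. The $\Delta_i$ are independent of each other and of $\omega$, with mean zero and variance $s^2$. Then
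\[
F(\chi)=\tfrac12(1-\chi^2)(\Delta_1+\Delta_2)-\chi\,\Delta_1\Delta_2 .
\]
This has mean zero and variance $\frac12(1-\chi^2)^2s^2+\chi^2s^4$. Also $\langle F'(\chi)\rangle=-(1-\chi^2)$. Linearizing in $\hat\chi-\chi$ gives Eq.~\eqref{eq:var}, with $N=(\sum\omega)^2/\sum\omega^2$.

At $\chi=1$, the ratio $N_{RR}/N_{LL}$ has standard deviation $s^2/(4\sqrt N)$, and taking its square root gives the $N^{-1/4}$ rate. The ratio $n_R/n_L$ has standard deviation $s/\sqrt{8N}$, where $2N$ is now the effective number of tops with weights $WE$.

\end{document}
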